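\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cinf}{\mathfrak{c}_\infty}
\DeclareMathOperator{\dist}{dist}

\title{Pinwheel solutions to a competitive Schrödinger system:\\ optimal energy growth and the exact range of symmetries}
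\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least energy pinwheel solutions to a competitive Schrödinger system of $\ell$ equations in $\rn$, $N\geq4$, whose components are invariant under a rotation of order $m$. Clapp, Saldaña, Soares and Vicente-Benítez obtained such solutions for even $m>2\ell$, with a bound of order $\ell$ for the energy of each component. We lower both $m$ and the energy to the order $\ell^{1/(\lfloor N/2\rfloor-1)}$, and we show that no choice of the unitary map relating the components gives a smaller order, even for a constant potential. For the original symmetries we determine exactly which values of $m$ yield a solution for all admissible potentials. We also treat nonconstant potentials in dimension five. There the earlier theorem is false, and it becomes true if the potential approaches its limit faster.
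\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+V(x)u_i=|u_i|^{2p-2}u_i+\beta\sum\limits_{j\neq i}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1(\rn),\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
with $N\geq4$, $\ell\geq2$, $\beta<0$ and $1<p<\frac N{N-2}$. In particular, $p<2$. The potential $V$ is continuous and has a positive limit at infinity, which we rescale to be $1$.

For constant $V$ the repulsion between the components rules out a ground state; see Lin and Wei \cite{lw}. Wei and Weth \cite{ww} recovered minimizers, for two cubic equations in dimensions $2$ and $3$, by requiring one component to be an isometric copy of the other. Solutions of this type are now called pinwheel solutions. Clapp and Pistoia \cite{cp} found them for potentials that lie below their limit near infinity, and critical problems are treated in \cite{cfs,cv}. Constant potentials, and potentials above their limit, were handled by Clapp, Saldaña, Soares and Vicente-Benítez \cite{cssv}. As far as we know, theirs is the best available result on least energy pinwheel solutions in that case, and our aim is to improve it.

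We use the following conditions, where $\kappa>0$:
\begin{itemize}
\item[$(V_1)$] $V$ depends only on $|x|$,
\item[$(V_2)$] $\inf_{\rn}V>0$ \ and \ $\lim_{|x|\to\infty}V(x)=1$,
\item[$(V_3^\kappa)$] $V(x)-1\leq C\e^{-\kappa|x|}$ in $\rn$, for some $C>0$.
\end{itemize}

To describe the symmetries, fix integers $2\leq n\leq\frac N2$ and $m\geq2$, write $x=(z,y)\in\cc^n\times\R^{N-2n}$, and set
$$\vt(z,y):=(\e^{2\pi\ii/m}z,y),\qquad Z_m:=\{\vt^j:0\leq j<m\},\qquad G_m:=Z_m\times O(N-2n).$$
A unitary map $\vr\in U(n)$, acting on $z$, is \emph{admissible} if $\ell$ is the least positive integer with $\vr^\ell\in Z_m$. Given such a map and $G\in\{Z_m,G_m\}$, a \emph{$G$-pinwheel solution} is a solution to \eqref{eq:system} of the form
$$(u,\,u\circ\vr,\,\ldots,\,u\circ\vr^{\ell-1}),\qquad u\neq0,\quad u\text{ is $G$-invariant}.$$
All of its components have the same energy
$$E:=\frac{p-1}{2p}\irn(|\nabla u|^2+Vu^2).$$
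As in \cite{cssv}, it has \emph{least energy} if it minimizes $E$ on the corresponding Nehari manifold; see Section \ref{sec:setting}. We denote by $\omega$ the positive radial solution to $-\Delta\omega+\omega=\omega^{2p-1}$ in $H^1(\rn)$, and by $\cinf$ its energy.

Up to a change of coordinates, \cite{cssv} deals with the case
\begin{equation}\label{eq:old}
n=2,\qquad m\text{ even},\qquad\vr=\begin{pmatrix}\cos\frac\pi\ell&-\sin\frac\pi\ell\\[2pt] \sin\frac\pi\ell&\cos\frac\pi\ell\end{pmatrix}.
\end{equation}
For $m>2\ell$, \cite[Theorem 1.1]{cssv} gives a least energy $Z_m$-pinwheel solution if $V\equiv1$. It gives a least energy $G_m$-pinwheel solution if $N\neq5$ and $V$ satisfies $(V_1),(V_2),(V_3^\kappa)$ with $\kappa>2\sin\frac\pi m$. In both cases $E<m\cinf$. Thus the order of the group and the energy bound grow linearly with $\ell$ in every dimension. Our main result gives the correct growth.

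\begin{theorem}\label{thm:growth}
\begin{itemize}
\item[$(i)$] Let $n=\lfloor N/2\rfloor$ and $m\geq\pi\sqrt N\,\lceil\ell^{1/(n-1)}\rceil$. There is an admissible $\vr$ such that, for every $\beta<0$, the system \eqref{eq:system} has
\begin{itemize}
\item[--] a least energy $Z_m$-pinwheel solution if $V\equiv1$,
\item[--] a least energy $G_m$-pinwheel solution if $V$ satisfies $(V_1),(V_2),(V_3^\kappa)$, where $\kappa>2\sin\frac\pi m$ for even $N$ and $\kappa>2$ for odd $N$.
\end{itemize}
These solutions are nonnegative and satisfy $E<m\cinf$.
\item[$(ii)$] There is $c_0=c_0(N,p,\beta)>0$ with the following property. Let $n,m,\ell$ and the admissible map $\vr$ be arbitrary, and let $V\geq1$ satisfy $(V_1),(V_2)$. Then every $Z_m$-pinwheel solution with $E\leq m\cinf$ satisfies
$$c_0\,\ell^{1/(n-1)}\leq E\leq m\cinf.$$
This applies to every least energy $Z_m$- or $G_m$-pinwheel solution. In particular, none exists if $m\cinf<c_0\,\ell^{1/(n-1)}$.
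\end{itemize}
\end{theorem}

So the optimal order is $\ell$ for $N=4,5$, it is $\ell^{1/2}$ for $N=6,7$, it is $\ell^{1/3}$ for $N=8,9$, and so on.

Statement $(i)$ comes from a criterion that applies to every admissible $\vr$. Set
\begin{equation}\label{eq:ab}
a:=2\sin\frac\pi m,\qquad b:=\max_{\zeta\in\cc^n,\,|\zeta|=1}\ \min_{0<i<\ell,\ 0\leq j<m}|\vt^j\vr^i\zeta-\zeta|.
\end{equation}
None of these maps $\vt^j\vr^i$ is the identity, so $b>0$. Consider the conditions
\begin{itemize}
\item[$(H)$] $a<pb$, \ or \ $a=pb$ and $p>\frac N{N-1}$,
\item[$(H')$] $a>pb$, \ or \ $a=pb$ and $p<\frac N{N-1}$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
\begin{itemize}
\item[$(i)$] Assume $(H)$. If $V\equiv1$, there is a least energy $Z_m$-pinwheel solution. If $N\neq2n+1$ and $V$ satisfies $(V_1),(V_2),(V_3^\kappa)$ with $\kappa>a$, there is a least energy $G_m$-pinwheel solution. In both cases $E<m\cinf$.
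\item[$(ii)$] Assume $(H')$ and $N\neq2n+1$. There is $\lambda>0$ such that no least energy $G_m$-pinwheel solution exists if $V$ satisfies $(V_1),(V_2)$, $V\geq1$ in $\rn$ and $V\geq\lambda$ in $B_\lambda(0)$. For such $V$, every $G_m$-pinwheel solution has $E>m\cinf$.
\end{itemize}
\end{theorem}

Note that $V-1$ may have compact support in $(ii)$.

If $N=2n+1$, two solutions of the autonomous system can escape in opposite directions along the $y$-axis. This loss of compactness was pointed out in \cite{cp} for $N=3$. Its effect is described next. We write $\mathfrak c_*$ for the infimum of $E$ on the Nehari manifold when $V\equiv1$ and $G=Z_m$.

\begin{theorem}\label{thm:odd}
Let $N=2n+1$ and $\kappa>a$, and assume that either $(H)$ or $(H')$ holds. A least energy $G_m$-pinwheel solution exists for every $V$ satisfying $(V_1),(V_2),(V_3^\kappa)$ if and only if
$$\begin{cases}(H)\text{ holds \ \textbf{or} \ }2\mathfrak c_*\leq m\cinf,&\text{in case }\kappa>2,\\
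(H)\text{ holds \ \textbf{and} \ }2\mathfrak c_*\geq m\cinf,&\text{in case }\kappa\leq2.\end{cases}$$
When this is so, the solution satisfies $E<m\cinf$.
\end{theorem}

For the symmetries \eqref{eq:old} one of $(H)$ and $(H')$ always holds. This yields the exact range of validity of \cite[Theorem 1.1$(i)$]{cssv}.

\begin{corollary}\label{cor:old}
Consider the symmetries \eqref{eq:old} and any $\beta<0$.
\begin{itemize}
\item[$(i)$] Let $N\neq5$ and $\kappa>2\sin\frac\pi m$. A least energy $G_m$-pinwheel solution exists for every $V$ satisfying $(V_1),(V_2),(V_3^\kappa)$ if and only if
\begin{equation}\label{eq:range}
\sin\frac\pi m<p\sin\frac\pi{2\ell},\qquad\text{or}\qquad\sin\frac\pi m=p\sin\frac\pi{2\ell}\ \text{ and }\ p>\frac N{N-1}.
\end{equation}
\item[$(ii)$] Let $N=5$. If \eqref{eq:range} holds, such a solution exists for every $V$ satisfying $(V_1),(V_2),(V_3^\kappa)$ with $\kappa>2$. For every even $m\geq m_0(\ell,p)$ there is a potential satisfying $(V_1),(V_2)$ and $(V_3^\kappa)$ with $\kappa=2$ for which none exists.
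\end{itemize}
\end{corollary}

For example, if $\ell=2$, $p\geq\sqrt2$ and $V\equiv1$, Theorem \ref{thm:criterion}$(i)$ applies with $m=2$ and gives $E<2\cinf$, whereas \cite{cssv} gives $E<6\cinf$.

We do not address three questions: optimality for groups other than $Z_m$ and $G_m$; the exact threshold in $m$ for the single potential $V\equiv1$, of which we find only the order; and the case $a=pb$, $p=\frac N{N-1}$ for a general $\vr$.

The existence proofs follow the scheme of \cite{ww,cp,cssv}, which combines concentration compactness with interaction estimates in the spirit of Bahri and Li \cite{bl}. Comparing the distances within an orbit with those between orbits is an idea of Wei and Weth \cite{ww}. The exponent $p$ in the decay rate of the coupling term is visible in \cite{pv} and in the proof of \cite[Lemma 4.3]{cssv}. Cut-off test functions are used in \cite{cp,cssv} to make the components disjoint. Ours overlap, but each vanishes near the peaks of the others, like the solutions with dead cores of Guo and Zhang \cite{gz}.

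Nonexistence rests on a stability estimate in the style of Bianchi and Egnell \cite{be}, which shows that no correction of a sum of ground states can avoid the repulsion. Theorem \ref{thm:growth}$(ii)$ also needs bounds that are uniform in $m$, $\ell$ and $\vr$. We derive them from an improved Sobolev inequality, obtained by applying the pigeonhole principle in a maximal torus of $U(n)$.

Section \ref{sec:setting} contains the variational setting and two choices of $\vr$. Compactness is studied in Section \ref{sec:compactness} and existence in Section \ref{sec:existence}. In Section \ref{sec:large} we complete the proofs of Theorems \ref{thm:criterion} and \ref{thm:odd} and of Corollary \ref{cor:old}. Theorem \ref{thm:growth}$(ii)$ is proved in Section \ref{sec:many}.

\section{The variational setting}\label{sec:setting}

From now on $\vr$ is admissible, every potential satisfies $(V_1),(V_2)$, and $q:=2p$. We write $\langle u,v\rangle_V:=\irn(\nabla u\cdot\nabla v+Vuv)$ and $\|u\|_V^2:=\langle u,u\rangle_V$, omitting the subscript if $V\equiv1$. The norm of $L^q(\rn)$ is $|\cdot|_q$. The letters $c,C$ stand for positive constants that may change from line to line.

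\subsection{The problem for one component}

Let $H^G$ be the space of $G$-invariant functions in $H^1(\rn)$. For $u\in H^G$ define
$$B(u):=\sum_{i=1}^{\ell-1}\irn|u|^p|u\circ\vr^i|^p,\qquad F(u):=|u|_q^q-|\beta|B(u),\qquad f(u):=|u|^{q-2}u+\beta|u|^{p-2}u\sum_{i=1}^{\ell-1}|u\circ\vr^i|^p.$$
Pinwheel solutions correspond to nontrivial solutions $u\in H^G$ of
\begin{equation}\label{eq:u}
-\Delta u+Vu=f(u).
\end{equation}
The functional $J_V(u):=\frac12\|u\|_V^2-\frac1qF(u)$ is of class $\mathcal C^1$ on $H^G$, and $J_V'(u)v=\langle u,v\rangle_V-\irn f(u)v$. Since $\vr$ commutes with $G$, the right-hand side is a $G$-invariant linear form in $v\in H^1(\rn)$. Hence it has the same norm on $H^1(\rn)$ as on $H^G$, and critical points solve \eqref{eq:u}. Set
$$\cN_V^G:=\{u\in H^G\smallsetminus\{0\}:\|u\|_V^2=F(u)\},\qquad\mu_V^G:=\inf_{u\in\cN_V^G}\|u\|_V^2.$$
The Nehari manifold $\cN_V^G$ is a natural constraint, and $\mu_V^G>0$ by Sobolev's inequality. A \emph{least energy $G$-pinwheel solution} is one given by a minimizer. If $u$ is a minimizer, so is $|u|$. We abbreviate
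$$\mu_V:=\mu_V^{G_m},\qquad\mu_*:=\mu_1^{Z_m},\qquad\mu:=\|\omega\|^2,$$
so that $\mathfrak c_*=\frac{p-1}{2p}\mu_*$ and $\cinf=\frac{p-1}{2p}\mu$. By homogeneity,
\begin{equation}\label{eq:sharp}
F(u)\leq(\mu_V^G)^{1-p}\|u\|_V^q\qquad\text{for all }u\in H^G.
\end{equation}
Consequently, for $u\in H^G\smallsetminus\{0\}$,
\begin{equation}\label{eq:sub}
\|u\|_V^2\leq F(u)\quad\Longrightarrow\quad\|u\|_V^2\geq\mu_V^G,\text{ with equality only if $u\in\cN_V^G$ is a minimizer.}
\end{equation}
Likewise, by Kwong's uniqueness theorem \cite{k}, for nonnegative $w\in H^1(\rn)\smallsetminus\{0\}$,
\begin{equation}\label{eq:sub2}
\|w\|^2\leq|w|_q^q\quad\Longrightarrow\quad\|w\|^2\geq\mu,\text{ with equality only if $w$ is a translate of $\omega$.}
\end{equation}
For $\xi\in\rn$ we set
$$U_\xi:=\sum_{j=0}^{m-1}\omega(\,\cdot-\vt^j\xi).$$
If $N=2n+1$, we write $e_N:=(0,1)\in\cc^n\times\R$ and $w_R^\pm(z,y):=w(z,\pm y-R)$.

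\begin{proposition}\label{prop:upper}
$\mu_V^G\leq m\mu$. If $N=2n+1$, then also $\mu_V\leq2\mu_*$.
\end{proposition}

\begin{proof}
Let $\zeta$ attain the maximum in \eqref{eq:ab} and let $\varphi\in\mathcal C_c^\infty(\rn)$ be radial. For large $R$, the function $u=\sum_j\varphi(\,\cdot-R\vt^j(\zeta,0))$ has $B(u)=0$. Apply \eqref{eq:sharp} to it, and let first $R\to\infty$ and then $\varphi\to\omega$. For the second statement apply \eqref{eq:sharp} to $w_R^++w_R^-$, where $w\in H^{Z_m}$ has compact support, let $R\to\infty$, and use the density of such $w$.
\end{proof}

\subsection{Two choices of the isometry}

\begin{lemma}\label{lem:examples}
\begin{itemize}
\item[$(a)$] The map $\vr$ in \eqref{eq:old} is admissible and $b=2\sin\frac\pi{2\ell}$. Either $(H)$ or $(H')$ holds for it.
\item[$(b)$] Let $h:=\lceil\ell^{1/(n-1)}\rceil$ and $\tau:=\e^{2\pi\ii/\ell}$. Then $\vr:=\mathrm{diag}(1,\tau,\tau^h,\ldots,\tau^{h^{n-2}})$ is admissible for every $m$, and $b\geq\frac1h\sqrt{2/n}$.
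\end{itemize}
\end{lemma}

The exponents in $(b)$ are those of a Korobov lattice, familiar from numerical integration.

\begin{proof}
$(a):$ We have $\vr^\ell=-I\in Z_m$, and $\vr^i$ is not scalar for $0<i<\ell$. The eigenvalues of $\vr$ are $\e^{\pm\pi\ii/\ell}$, so $|\vr\zeta-\zeta|=2\sin\frac\pi{2\ell}$ for every unit vector $\zeta$. For $\zeta=(1,0)$, $t\in\R$ and $0<i<\ell$,
\begin{equation}\label{eq:circles}
|\e^{\ii t}\vr^i\zeta-\zeta|^2=2-2\cos t\cos\tfrac{\pi i}\ell\geq4\sin^2\tfrac\pi{2\ell}.
\end{equation}
This gives the value of $b$. The numbers $a=|1-\e^{2\pi\ii/m}|$ and $\frac2b=|\sum_{j=0}^{\ell-1}\e^{\pi\ii j/\ell}|$ are algebraic integers, hence so is $\frac{2a}b$. The rational number $\frac{2N}{N-1}\in(2,3)$ is not. Therefore $a=pb$ and $p=\frac N{N-1}$ cannot both hold.

$(b):$ Here $\vr^\ell=I$, and $\vr^i$ is not scalar for $0<i<\ell$. Fix such an $i$ and let $t_r:=\dist(ih^r/\ell,\mathbb Z)$. If $t_r<\frac1{2h}$, then $t_{r+1}=ht_r$. If this happened for all $0\leq r\leq n-2$, we would get $t_{n-1}\geq h^{n-1}/\ell\geq1$, which is absurd. So $t_r\geq\frac1{2h}$ for some $r\leq n-2$, and $|\tau^{ih^r}-1|\geq4t_r\geq\frac2h$. For $\zeta=n^{-1/2}(1,\ldots,1)$ and $t\in\R$,
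\[|\e^{\ii t}\vr^i\zeta-\zeta|^2\geq\tfrac1n\big(|\e^{\ii t}-1|^2+|\e^{\ii t}\tau^{ih^r}-1|^2\big)\geq\tfrac1{2n}|\tau^{ih^r}-1|^2\geq\tfrac2{nh^2}.\qedhere\]
\end{proof}

\section{The loss of compactness}\label{sec:compactness}

The next result is a variant of \cite[Theorem 3.3]{cssv}. It includes the case $N=2n+1$, and it is stated for approximate subsolutions so that we can later let the potential vary.

\begin{theorem}\label{thm:splitting}
Let $u_k\in H^{G_m}$ satisfy $u_k\geq0$, $u_k\rh0$, $\inf_k|u_k|_q>0$ and $\|u_k\|^2\to L$. Assume that
\begin{equation}\label{eq:almost}
\limsup_{k\to\infty}\Big(\langle u_k,\varphi(\,\cdot-x_k)\rangle-\irn f(u_k)\varphi(\,\cdot-x_k)\Big)\leq0
\end{equation}
whenever $0\leq\varphi\in\mathcal C_c^\infty(\rn)$ and $|x_k|\to\infty$. Then, along a subsequence, one of the following holds.
\begin{itemize}
\item[$(I)$] $L\geq m\mu$. If $L=m\mu$, there are $\xi_k=(z_k,y_k)$ with $|z_k|\to\infty$ and $\|u_k-U_{\xi_k}\|\to0$.
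\item[$(II)$] $N=2n+1$ and $L\geq2\mu_*$. If $L=2\mu_*$, there are $R_k\to\infty$ and $w\neq0$ with $\|u_k-w_{R_k}^+-w_{R_k}^-\|\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lions' lemma \cite[Lemma 1.21]{w} there are $x_k=(z_k,y_k)$ such that, along a subsequence, $u_k(\,\cdot+x_k)\rh w\neq0$. Since $u_k\rh0$, we have $|x_k|\to\infty$.

Suppose that $|z_k|\to\infty$. As $f(u_k)\leq u_k^{q-1}$, \eqref{eq:almost} gives $-\Delta w+w\leq w^{q-1}$. Hence $\|w\|^2\leq|w|_q^q$. Let $W_k(x):=\sum_jw(\vt^jx-x_k)$. The points $\vt^jx_k$ move apart and $u_k$ is $Z_m$-invariant, so both $\|W_k\|^2$ and $\langle u_k,W_k\rangle$ tend to $m\|w\|^2$. Therefore
$$\|u_k-W_k\|^2\to L-m\|w\|^2,$$
and $(I)$ follows from \eqref{eq:sub2}.

Otherwise we may assume that $z_k=0$ and $|y_k|\to\infty$. If $N-2n\geq2$, the $O(N-2n)$-orbit of a ball of fixed radius centered at $x_k$ contains arbitrarily many disjoint copies of that ball. This contradicts the boundedness of $(u_k)$ in $L^2(\rn)$. So $N=2n+1$, and we may take $y_k=R_k\to\infty$. Translations in $y$ commute with $\vt$ and $\vr$. Hence $w\in H^{Z_m}$, and \eqref{eq:almost} gives $\|w\|^2\leq F(w)$. By \eqref{eq:sub}, $\|w\|^2\geq\mu_*$. As before, $\|u_k-w_{R_k}^+-w_{R_k}^-\|^2\to L-2\|w\|^2$, and $(II)$ follows.
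\end{proof}

\begin{corollary}\label{cor:compact}
\begin{itemize}
\item[$(a)$] $\mu_V$ is attained if $\mu_V<m\mu$ and, in case $N=2n+1$, also $\mu_V<2\mu_*$.
\item[$(b)$] $\mu_*$ is attained if $\mu_*<m\mu$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a minimizing sequence $u_k\geq0$. By Ekeland's principle and the uniform continuity of $J_V'$ on bounded sets, $J_V'(u_k)\to0$. Also $|u_k|_q^q\geq F(u_k)\geq\mu_V^G$. Any weak limit of $(u_k)$ solves \eqref{eq:u}. If it is nonzero, it belongs to $\cN_V^G$ and is a minimizer.

$(a):$ If $u_k\rh0$, then $(V_2)$ yields \eqref{eq:almost} and $\|u_k\|^2\to\mu_V$. This contradicts Theorem \ref{thm:splitting}.

$(b):$ Choose $x_k=(z_k,y_k)$ as in the previous proof. Translating $u_k$, we may assume $y_k=0$. The argument leading to $(I)$ uses only the $Z_m$-invariance, so it shows that $(z_k)$ is bounded. Hence a subsequence of $(u_k)$ has a nonzero weak limit.
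\end{proof}

\section{Existence of least energy pinwheel solutions}\label{sec:existence}

Set $\nu:=\frac{N-1}2$ and consider the decreasing functions
$$\psi(r):=(1+r)^{-\nu}\e^{-r},\qquad\Phi(r):=(1+r)^{1+\nu-q\nu}\e^{-pr},\qquad r\geq0.$$
They will measure the attraction within a component and the repulsion between components. For large $R$, the quotient $\Phi(bR)/\psi(aR)$ is comparable to $R^{N-(N-1)p}\e^{(a-pb)R}$. Thus
\begin{equation}\label{eq:ratio}
\lim_{R\to\infty}\frac{\Phi(bR)}{\psi(aR)}=\begin{cases}0&\text{under }(H),\\ \infty&\text{under }(H').\end{cases}
\end{equation}
We write $\psi(x):=\psi(|x|)$. It is known \cite{gnn} that $c\psi\leq\omega\leq C\psi$ and $|\nabla\omega|\leq C\psi$. Observe that
\begin{equation}\label{eq:psi}
\psi(x)\psi(x-\xi)\leq\psi(\xi)\qquad\text{for all }x,\xi\in\rn.
\end{equation}
As $|\xi|\to\infty$, this gives
\begin{equation}\label{eq:int}
c\psi(\xi)\leq\irn\omega^{q-1}\omega(\,\cdot-\xi)\leq C\psi(\xi),\qquad\irn\psi^p\,\psi(\,\cdot-\xi)^p\leq C\psi(\xi)^{\frac{p+1}2}=o(\psi(\xi)),
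\end{equation}
where the lower bound comes from integrating over the unit ball. From \eqref{eq:psi} and the triangle inequality we also get
\begin{equation}\label{eq:pot}
\irn\e^{-\kappa|x|}\psi(x-\xi)^2\,dx\leq\begin{cases}C\psi(\xi)^2&\text{if }\kappa>2,\\ C\e^{-\kappa'|\xi|}&\text{if }0<\kappa'<\kappa\leq2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $P\in\mathcal C^1(\R^d)$ be positively homogeneous of degree $q$, and let $\nabla P$ be $(p-1)$-Hölder continuous on bounded sets. Then, for $s_1,\ldots,s_r\in\R^d$ and some $C=C(P,r)$,
$$\Big|P\Big(\sum_is_i\Big)-\sum_iP(s_i)-\sum_{i\neq j}\nabla P(s_i)\cdot s_j\Big|\leq C\sum_{i\neq j}|s_i|^p|s_j|^p.$$
\end{lemma}

\begin{proof}
We may assume $1=|s_1|\geq|s_2|\geq\cdots\geq|s_r|$. With $t:=\sum_{j\geq2}s_j$ we have $|P(s_1+t)-P(s_1)-\nabla P(s_1)\cdot t|\leq C|s_2|^p$. Each remaining term is at most $C|s_2|^{q-1}\leq C|s_2|^p$ in absolute value.
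\end{proof}

For $\xi=(z,y)$ let $\omega_j:=\omega(\,\cdot-\vt^j\xi)$ and $\eps(\xi):=\sum_{i\neq j}\irn\omega_i^{q-1}\omega_j$. The least distance between the points $\vt^j\xi$ is $a|z|$. So \eqref{eq:int} and Lemma \ref{lem:taylor} give, as $|z|\to\infty$,
\begin{equation}\label{eq:U}
c\psi(a|z|)\leq\eps(\xi)\leq C\psi(a|z|),\qquad\|U_\xi\|^2=m\mu+\eps(\xi),\qquad|U_\xi|_q^q=m\mu+(q+o(1))\eps(\xi).
\end{equation}

\begin{proposition}\label{prop:polygon}
If $(H)$ holds and $V$ satisfies $(V_3^\kappa)$ with $\kappa>a$, then $\mu_V^G<m\mu$ for $G=Z_m$ and for $G=G_m$.
\end{proposition}

\begin{proof}
Since $a\leq pb<2b$, we can fix $\theta\in(\frac a2,b)$. Let $\zeta$ attain the maximum in \eqref{eq:ab}. For large $R$ set $\xi:=R(\zeta,0)$, $\rho:=\theta R+1$, $\eps:=\eps(\xi)$ and
$$u(x):=\min\{1,(\rho-\dist(x,Z_m\xi))^+\}\,U_\xi(x).$$
Then $u\in H^{G_m}$, and $u=U_\xi$ within distance $\theta R$ of the orbit $Z_m\xi$. So the cut-off changes $\|U_\xi\|^2$ and $|U_\xi|_q^q$ by $O(\e^{-2\theta R})=o(\eps)$. By \eqref{eq:pot}, $\irn(V-1)^+u^2=o(\eps)$. Hence
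$$\|u\|_V^2\leq m\mu+\eps+o(\eps),\qquad|u|_q^q=m\mu+q\eps+o(\eps).$$

We now estimate the coupling. If $u(x)\neq0$ and $\xi'$ is a point of $Z_m\xi$ nearest to $x$, then $|x-\xi'|<\rho$ and $u(x)\leq C\psi(x-\xi')$. Therefore $B(u)$ is bounded by a constant times a finite sum of integrals
$$I=\int_{B_\rho(\xi')\cap B_\rho(\xi'')}\psi(x-\xi')^p\psi(x-\xi'')^p\,dx,\qquad|\xi'-\xi''|\geq bR.$$
In the domain of integration, both $|x-\xi'|$ and $|x-\xi''|$ are at least $bR-\rho\geq cR$. Let $x^\perp$ be the component of $x-\xi'$ orthogonal to $\xi''-\xi'$. Each of the two distances exceeds the length of its projection onto the line through $\xi',\xi''$ by at least $|x^\perp|^2/2\rho$. So their sum is at least $bR+|x^\perp|^2/\rho$, and
$$I\leq CR^{-q\nu}\e^{-pbR}\,2\rho\int_{\R^{N-1}}\e^{-p|x^\perp|^2/\rho}\,dx^\perp\leq C\Phi(bR).$$
By \eqref{eq:ratio}, $B(u)=o(\eps)$. Since $q>p$, \eqref{eq:sharp} yields, for large $R$,
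\begin{equation}\label{eq:gain}
(\mu_V^G)^{p-1}\leq\frac{(m\mu+\eps+o(\eps))^p}{m\mu+q\eps+o(\eps)}<(m\mu)^{p-1},
\end{equation}
which is the claim.
\end{proof}

\begin{remark}
If $a<b$ we may take $\theta<\frac b2$, and then $B(u)=0$. For the symmetries \eqref{eq:old}, this proves \cite[Lemma 6.1]{cssv} for all even $m>2\ell$. The stronger hypothesis $2\sin\frac\pi m<\sin\frac\pi{2\ell}$ enters the results on optimal partitions \cite[Theorems 1.4 and 1.5]{cssv} only through that lemma.
\end{remark}

To treat $N=2n+1$ we need the behavior of solutions at infinity. Let $\Gamma$ be the fundamental solution of $-\Delta+1$. It is positive and integrable, and $\Gamma/\psi$ has a positive limit at infinity. If $|g(x)|\leq\e^{-\sigma|x|}$ with $\sigma>1$, then
\begin{equation}\label{eq:green}
|\Gamma*g|\leq C_\sigma\psi\qquad\text{and, if }N=2n+1,\qquad\lim_{r\to\infty}\frac{(\Gamma*g)(z,y-r)}{\Gamma(re_N)}=\e^y\irn g(z',y')\e^{-y'}\,dz'dy'.
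\end{equation}
Indeed, the region $|x-x'|<1$ contributes $O(\e^{-\sigma|x|})$ to $\irn\Gamma(x-x')g(x')\,dx'$. Outside of it, $\Gamma(x-x')\leq C\psi(x)/\psi(x')$ by \eqref{eq:psi}, and dominated convergence applies.

\begin{lemma}\label{lem:decay}
Let $u_k\geq0$ be bounded in $H^1(\rn)$ and satisfy $-\Delta u_k+u_k\leq u_k^{q-1}$. Let $X_k\subset\rn$ consist of one or two points, and assume that $\sup_k\int_{\dist(x,X_k)>r}u_k^2\to0$ as $r\to\infty$. Then $u_k\leq C\sum_{\xi\in X_k}\psi(\,\cdot-\xi)$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
The sequence $(u_k^{q-2})$ is bounded in $L^{q/(q-2)}(\rn)$, and $\frac q{q-2}>\frac N2$. So the local bound for subsolutions \cite[Theorem 4.1]{hl} gives $\sup_{B_1(x)}u_k\leq C\|u_k\|_{L^2(B_2(x))}$ for all $x$ and $k$. Fix $\sigma\in(\frac1{q-1},1)$. Then $u_k\leq C$ in $\rn$, and there is $r$ such that $u_k^{q-2}\leq1-\sigma^2$ where $\dist(x,X_k)>r$. In that region $-\Delta u_k+\sigma^2u_k\leq0$, while $\e^{-\sigma|x-\xi|}$ is a supersolution of this operator. Hence $u_k\leq C\sum_{\xi\in X_k}\e^{-\sigma|x-\xi|}$. Now use $u_k\leq\Gamma*u_k^{q-1}$ and \eqref{eq:green}.
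\end{proof}

The next proposition says that a solution and its mirror image attract each other. This is not obvious, because $f(w)$ need not be nonnegative.

\begin{proposition}\label{prop:axis}
Let $N=2n+1$ and let $V$ satisfy $(V_3^\kappa)$ with $\kappa>2$. If $\mu_*$ is attained, then $\mu_V<2\mu_*$.
\end{proposition}

\begin{proof}
Let $w\geq0$ attain $\mu_*$. By Lemma \ref{lem:decay}, $w\leq C\psi$. Hence $|f(w)|\leq C\psi^{q-1}$, $w=\Gamma*f(w)\in\mathcal C^1(\rn)$, and \eqref{eq:green} gives
\begin{equation}\label{eq:A}
\lim_{r\to\infty}\frac{w(z,y-r)}{\Gamma(re_N)}=A\e^y,\qquad A:=\irn f(w)\e^{-y}.
\end{equation}

We claim that $A>0$. The function $s:=\sum_{i=0}^{\ell-1}w\circ\vr^i$ satisfies $-\Delta s+s\geq-Cs^{q-1}$. Thus $\mathcal Ls\geq0$, where $\mathcal L:=-\Delta+1+C\e^{-(q-2)|x|}$, and $s>0$ by the strong maximum principle. Since $q-1>p$,
$$\mathcal L(\Gamma+\e^{-p|x|})=(1-p^2+o(1))\e^{-p|x|}<0\qquad\text{for large }|x|.$$
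By comparison, $s\geq c\,\Gamma$ outside of a ball. But $\vr$ fixes the $y$-axis, so $s=\ell w$ there. The claim now follows from \eqref{eq:A}.

By \eqref{eq:psi}, $w(z,-y-2R)\leq C\psi(2R)/\psi(x)$. So \eqref{eq:A} and dominated convergence yield
$$\eps:=2\langle w_R^+,w_R^-\rangle=2\irn f(w)(z,y)\,w(z,-y-2R)=(2A^2+o(1))\Gamma(2Re_N)\geq c\psi(2R)$$
as $R\to\infty$. Let $u:=w_R^++w_R^-\in H^{G_m}$. By \eqref{eq:pot},
$$\|u\|_V^2\leq2\mu_*+\eps+C\psi(R)^2=2\mu_*+\eps+o(\eps).$$
Note that $\ell F(v)=\irn P(v,v\circ\vr,\ldots,v\circ\vr^{\ell-1})$ for $v\in H^{Z_m}$, where $P(t):=\sum_i|t_i|^q+\beta\sum_{i\neq j}|t_i|^p|t_j|^p$. Lemma \ref{lem:taylor} and \eqref{eq:int} therefore give
$$F(u)=2\mu_*+q\irn\big(f(w_R^+)w_R^-+f(w_R^-)w_R^+\big)+o(\psi(2R))=2\mu_*+q\eps+o(\eps).$$
We conclude as in \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}$(i)$]
Combine Proposition \ref{prop:polygon} with Corollary \ref{cor:compact}.
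\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:odd}]
If $(H)$ holds and $2\mu_*\geq m\mu$, Proposition \ref{prop:polygon} gives $\mu_V<m\mu\leq2\mu_*$. If $\kappa>2$ and $2\mu_*\leq m\mu$, then $\mu_*$ is attained by Corollary \ref{cor:compact}$(b)$, and Proposition \ref{prop:axis} gives $\mu_V<2\mu_*\leq m\mu$. These two situations cover all cases, and Corollary \ref{cor:compact}$(a)$ applies in both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}$(i)$]
Take $\vr$ and $h$ from Lemma \ref{lem:examples}$(b)$. As $m\geq\pi\sqrt{2n}\,h$, we have $a<\frac{2\pi}m\leq\frac1h\sqrt{2/n}\leq b$. So $(H)$ holds, and the two statements just proved apply.
\end{proof}

\section{Nonexistence for large potentials}\label{sec:large}

Recall that $\omega$ minimizes $\|v\|/|v|_q$, and that the kernel of $-\Delta+1-(q-1)\omega^{q-2}$ in $H^1(\rn)$ is spanned by $\partial_1\omega,\ldots,\partial_N\omega$; see \cite{k} and \cite[Lemma 2.1]{cgnt}. Since $v\mapsto\irn\omega^{q-2}v^2$ is weakly continuous, there is $\sigma_0<1$ such that
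\begin{equation}\label{eq:gap}
(q-1)\irn\omega^{q-2}v^2\leq\sigma_0\|v\|^2\qquad\text{if }\langle v,\omega\rangle=\langle v,\partial_1\omega\rangle=\cdots=\langle v,\partial_N\omega\rangle=0.
\end{equation}
The following estimate shows that the repulsion found in Proposition \ref{prop:polygon} cannot be avoided. Here we also allow $m=1$, in which case $U_\xi=\omega(\,\cdot-\xi)$ and $\eps(\xi)=0$.

\begin{proposition}\label{prop:lower}
Fix $m\geq1$. Let $u_k\geq0$ be $Z_m$-invariant and satisfy $\|u_k-U_{\xi_k}\|\to0$, where $\xi_k=(z_k,y_k)$ and, if $m\geq2$, $|z_k|\to\infty$. Let $\gamma_k\in O(N)$. Then, for large $k$,
$$(m\mu)^{1-p}\|u_k\|^q-|u_k|_q^q+|\beta|\irn u_k^p(u_k\circ\gamma_k)^p\geq c\,\Phi(|\gamma_k\xi_k-\xi_k|)-C\eps(\xi_k).$$
\end{proposition}

\begin{proof}
\emph{Step 1. Decomposition.} Minimize $\|u_k-tU_\xi\|$ over $t\in[\frac12,2]$ and $|\xi-\xi_k|\leq1$. Uniformly in this range,
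$$\|U_{\xi_k}-tU_\xi\|^2=m\|\omega(\,\cdot-\xi_k)-t\omega(\,\cdot-\xi)\|^2+o(1).$$
So the minimizers satisfy $t\to1$ and $\xi-\xi_k\to0$. The left-hand side of the asserted inequality is homogeneous in $u_k$, and a bounded change of $\xi_k$ alters each term on the right by a bounded factor. We may therefore assume that $(1,\xi_k)$ is an interior minimum point.

Dropping the index $k$, write $u=U+\phi$, where $U=U_\xi=\sum_j\omega_j$ and $\|\phi\|\to0$. Since $\phi$ is $Z_m$-invariant, $\langle\phi,U_{\xi'}\rangle=m\langle\phi,\omega(\,\cdot-\xi')\rangle$ for all $\xi'$. Hence $\phi$ is orthogonal to $\omega_0$ and to each $\partial_i\omega_0$. By symmetry, it is orthogonal to every $\omega_j$.

\emph{Step 2. The cost of $\phi$.} If $\phi\neq0$, a subsequence of $\phi(\,\cdot+\xi)/\|\phi\|$ converges weakly to some $v$ satisfying the orthogonality conditions in \eqref{eq:gap}. By symmetry, $m\|v\|^2\leq1$. As $U$ is uniformly small far from $Z_m\xi$, we get $\|\phi\|^{-2}\irn U^{q-2}\phi^2\to m\irn\omega^{q-2}v^2$. It follows that
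$$(q-1)\irn U^{q-2}\phi^2\leq(\sigma_0+o(1))\|\phi\|^2.$$
At a point where $\omega_i$ is the largest of the $\omega_j$,
$$\Big(U^{q-1}-\sum_j\omega_j^{q-1}\Big)^2\leq C\omega_i^{2q-4}\sum_{j\neq i}\omega_j^2\leq C\omega_i^{q-1}\sum_{j\neq i}\omega_j.$$
Since $\irn\omega_j^{q-1}\phi=\langle\omega_j,\phi\rangle=0$, this gives $|\irn U^{q-1}\phi|\leq C\eps(\xi)^{1/2}\|\phi\|$. Fix $\sigma_1\in(\sigma_0,1)$. Taylor's formula, \eqref{eq:U} and Young's inequality yield
$$|u|_q^q=|U|_q^q+q\irn U^{q-1}\phi+p(q-1)\irn U^{q-2}\phi^2+o(\|\phi\|^2)\leq m\mu+p\sigma_1\|\phi\|^2+C\eps(\xi).$$
On the other hand $\|u\|^2\geq m\mu+\|\phi\|^2$, so $(m\mu)^{1-p}\|u\|^q\geq m\mu+p\|\phi\|^2$. Thus
\begin{equation}\label{eq:stab}
(m\mu)^{1-p}\|u\|^q-|u|_q^q\geq c\|\phi\|^2-C\eps(\xi).
\end{equation}

\emph{Step 3. The overlap.} Let $\widetilde\omega:=\omega_0\circ\gamma=\omega(\,\cdot-\gamma^{-1}\xi)$ and $d:=|\gamma\xi-\xi|$. At each point, either $|\phi|\geq\frac12\omega_0$, or $|\phi\circ\gamma|\geq\frac12\widetilde\omega$, or else $u\geq\frac12\omega_0$ and $u\circ\gamma\geq\frac12\widetilde\omega$. Hence
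\begin{equation}\label{eq:overlap}
2\|\phi\|^2+\irn u^p(u\circ\gamma)^p\geq2^{-q}\irn\min\{\omega_0^2,\ \widetilde\omega^2,\ \omega_0^p\widetilde\omega^p\}.
\end{equation}
We claim that the last integral is at least $c\Phi(d)$. This is clear for $d\leq1$. For $d>1$ consider the cylinder of radius $\sqrt d$ and length $\frac{p-1}2d$ around the segment from $\xi$ to $\gamma^{-1}\xi$, centered at its midpoint. Its volume is $cd^{1+\nu}$. In it, the distances to the two endpoints are each at most $\frac{p+1}4d+2$, and their sum is at most $d+4$. So all three functions in the minimum are at least $cd^{-q\nu}\e^{-pd}$ there, which proves the claim. The proposition follows from \eqref{eq:stab} and \eqref{eq:overlap}.
\end{proof}

\begin{lemma}\label{lem:large}
Let $V_k$ be potentials with $V_k\geq1$ in $\rn$ and $V_k\geq k$ in $B_k(0)$. If $\mu_{V_k}$ is attained for every $k$, then one of the following holds.
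\begin{itemize}
\item[$(a)$] $(H')$ fails and, if $N=2n+1$, then $m\mu\leq2\mu_*$.
\item[$(b)$] $N=2n+1$, $2\mu_*\leq m\mu$, and the inequality $V_k(x)\geq1+\e^{-2|x|}$ fails for some $k$ and $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_k\geq0$ be minimizers. By Proposition \ref{prop:upper}, $\|u_k\|^2\leq\|u_k\|_{V_k}^2=F(u_k)\leq m\mu$, and also $F(u_k)\leq2\mu_*$ if $N=2n+1$. Thus $k\int_{B_k(0)}u_k^2\leq m\mu$, so $u_k\rh0$. By \eqref{eq:sub2}, $|u_k|_q^q\geq\mu$. Since $-\Delta u_k+u_k\leq f(u_k)$, Theorem \ref{thm:splitting} applies to a subsequence. In view of the upper bounds, whichever alternative holds does so with equality.

Assume $(I)$. Then $m\mu=L\leq2\mu_*$ if $N=2n+1$. By the definition of $b$ there are $\gamma_k=\vt^j\vr^i$, with $0<i<\ell$ and $j$ depending on $k$, such that $|\gamma_k\xi_k-\xi_k|\leq b|z_k|$. Moreover,
$$(m\mu)^{1-p}\|u_k\|^q\leq\|u_k\|^2\leq F(u_k)\leq|u_k|_q^q-|\beta|\irn u_k^p(u_k\circ\gamma_k)^p.$$
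Proposition \ref{prop:lower} and \eqref{eq:U} give $\Phi(b|z_k|)\leq C\psi(a|z_k|)$. By \eqref{eq:ratio}, $(H')$ fails. So $(a)$ holds.

Assume $(II)$. Then $2\mu_*=L\leq m\mu$. Suppose that $V_k\geq1+\e^{-2|x|}$ for all $k$. Since $u_k(\,\cdot+R_ke_N)\to w\neq0$ in $L^2_{\mathrm{loc}}(\rn)$,
$$\irn(V_k-1)u_k^2\geq c\,\e^{-2R_k}.$$
Lemma \ref{lem:decay} applies with $X_k=\{\pm R_ke_N\}$. Together with Caccioppoli's inequality, it gives
$$\int_{|y|<1}(|\nabla u_k|^2+u_k^2+u_k^q)\leq C\int_{|y|<2}u_k^2\leq CR_k^{-2\nu}\int_{\R^{N-1}}\e^{-2\sqrt{R_k^2+|z|^2}}\,dz\leq CR_k^{-\nu}\e^{-2R_k}.$$
Let $v_k:=\min\{1,y^+\}\,u_k\in H^{Z_m}\smallsetminus\{0\}$. As $u_k$ is even in $y$,
$$\|v_k\|^2\leq\tfrac12F(u_k)-c\,\e^{-2R_k}+o(\e^{-2R_k}),\qquad F(v_k)=\tfrac12F(u_k)+o(\e^{-2R_k}).$$
For large $k$ we get $\|v_k\|^2<F(v_k)$ and $\|v_k\|^2<\mu_*$, contradicting \eqref{eq:sub}. So $(b)$ holds.
\end{proof}

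\begin{proof}[Proof of Theorem \ref{thm:criterion}$(ii)$]
If no such $\lambda$ existed, we would obtain a sequence $(V_k)$ as in Lemma \ref{lem:large}. But both $(a)$ and $(b)$ are false. Finally, if $\mu_V$ is not attained, then $\mu_V=m\mu$ by Corollary \ref{cor:compact}$(a)$, and this gives the last statement.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:odd}]
Let $W_k(x):=(2k-|x|)^+$. If $\kappa>2$ and the condition fails, then $(H')$ holds and $2\mu_*>m\mu$; take $V_k:=1+W_k$. If $\kappa\leq2$ and the condition fails, then $(H')$ holds or $2\mu_*<m\mu$; take $V_k:=1+W_k+\e^{-2|x|}$. In either case $V_k$ satisfies $(V_1),(V_2),(V_3^\kappa)$, and both alternatives of Lemma \ref{lem:large} are false. So some $\mu_{V_k}$ is not attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:old}]
By Lemma \ref{lem:examples}$(a)$, \eqref{eq:range} is $(H)$ and its negation is $(H')$. So $(i)$ and the first part of $(ii)$ follow from Theorems \ref{thm:criterion} and \ref{thm:odd}.

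For the second part let $S:=\{(\e^{\ii t},0,0):t\in\R\}$ and $u:=(\sin\frac\pi{2\ell}-\dist(\,\cdot\,,S))^+$. This function is $Z_m$-invariant for every $m$, and $B(u)=0$ by \eqref{eq:circles}. So \eqref{eq:sharp} bounds $\mu_*$ independently of $m$ and $\beta$. For large $m$ we thus have $2\mu_*<m\mu$ and $a<2$. Now apply Theorem \ref{thm:odd} with $\kappa=2$.
\end{proof}

\section{Nonexistence for many components}\label{sec:many}

In this section we prove Theorem \ref{thm:growth}$(ii)$. \emph{All constants are now independent of $m$, $\ell$ and $\vr$.} After a unitary change of coordinates, $\vr$ is diagonal. Fix an integer $M\geq2^p/|\beta|$ and set
$$Q:=\left\lfloor\min\Big\{\Big(\frac{m\ell}{2M}\Big)^{\frac1n},\Big(\frac\ell{2M}\Big)^{\frac1{n-1}}\Big\}\right\rfloor.$$
If $Q\geq4$, let $\delta:=\frac{2\pi}Q$ and $\alpha:=\max\{\delta,\frac\pi m\}\leq\frac\pi2$.

\begin{lemma}\label{lem:pigeon}
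If $Q\geq4$, there are distinct $i_1,\ldots,i_M\in\{1,\ldots,\ell-1\}$ and $\gamma_r\in Z_m\vr^{i_r}$, $r=1,\ldots,M$, such that all eigenvalues of each $\gamma_r$ have argument in $[-\delta,\delta]$.
\end{lemma}

\begin{proof}
Divide the torus $(\R/2\pi\mathbb Z)^n$ of diagonal unitary matrices into $Q^n$ half-open cubes of side $\delta$. Since $m\ell\geq MQ^n+MmQ^{n-1}$, some cube contains at least $M(1+\frac mQ)$ of the $m\ell$ matrices $\vt^j\vr^i$. A cube contains fewer than $1+\frac mQ$ elements of any one coset $Z_m\vr^i$. So this cube contains elements of $M+1$ different cosets. Multiply $M$ of them by the inverse of the remaining one.
\end{proof}

\begin{lemma}\label{lem:sobolev}
Let $Q\geq4$ and $0\leq u\in H^{Z_m}$. There are $r\in\{1,\ldots,M\}$ and $g\in H^1(\rn)$ such that $|g|\leq u+u\circ\gamma_r$ and
\begin{equation}\label{eq:g}
\alpha F(u)\leq C|g|_q^q,\qquad\|g\|^2\leq C\alpha\|u\|^2,\qquad\irn\frac{g^2}{|z|^2}\leq C\alpha\delta^2\|u\|^2.
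\end{equation}
As a consequence,
\begin{equation}\label{eq:improved}
F(u)\leq C\alpha^{p-1}\|u\|^q\qquad\text{and}\qquad\mu_*\geq c/\alpha.
\end{equation}
\end{lemma}

\begin{proof}
The functions $v_r:=u-u\circ\gamma_r$ are $Z_m$-invariant. Write $\gamma_r=\e^{A_r}$, with $A_r$ skew-Hermitian of norm at most $\delta$. For smooth $u$ we have $|v_r(x)|\leq\delta|z|\int_0^1|\nabla u(\e^{tA_r}z,y)|\,dt$. By density,
\begin{equation}\label{eq:v}
\|v_r\|\leq2\|u\|,\qquad\irn\frac{v_r^2}{|z|^2}\leq\delta^2\|u\|^2.
\end{equation}
At every point,
$$u^q-|\beta|\sum_{r=1}^Mu^p(u\circ\gamma_r)^p\leq2^q\sum_{r=1}^M|v_r|^q.$$
Indeed, if $u\circ\gamma_r\geq\frac u2$ for all $r$, the left-hand side is nonpositive by the choice of $M$. Otherwise $u\leq2|v_r|$ for some $r$. Since the $i_r$ are distinct, we get $F(u)\leq2^q\sum_r|v_r|_q^q$.

For $i=1,\ldots,n$ take a function $\chi_i(z)\in[0,1]$, homogeneous of degree $0$, with $|\nabla\chi_i|\leq C/(\alpha|z|)$ and
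$$\chi_i=1\text{ on }\Big\{|z_i|\geq\tfrac{|z|}{\sqrt n},\ |\arg z_i|\leq\alpha\Big\},\qquad\chi_i=0\text{ outside of }\Big\{|z_i|\geq\tfrac{|z|}{2\sqrt n},\ |\arg z_i|\leq2\alpha\Big\}.$$
As $\alpha\geq\frac\pi m$, every $Z_m$-invariant integrable function $h\geq0$ satisfies
$$c\alpha\irn h\leq\int_{|\arg z_i|\leq\alpha}h\leq\int_{|\arg z_i|\leq2\alpha}h\leq C\alpha\irn h.$$
The $Z_m$-invariant sets $\{|z_i|\geq|z|/\sqrt n\}$ cover $\rn$, so $\alpha F(u)\leq C\sum_{i,r}|\chi_iv_r|_q^q$. Let $g$ be one of the functions $\chi_iv_r$ with the largest $L^q$-norm. Then the first inequality in \eqref{eq:g} holds. The other two follow from \eqref{eq:v}, the last display and $\delta\leq\alpha$. Sobolev's inequality for $g$ gives the first part of \eqref{eq:improved}. Applying it to $|u|$, for $u$ in the Nehari manifold, gives the second.
\end{proof}

\begin{proposition}\label{prop:many}
There is $K=K(N,p,\beta)$ such that $\mu_*$ is not attained if $\ell\geq Km^{n-1}$.
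\end{proposition}

\begin{proof}
Otherwise, for some $n$, there is a sequence $(m_k,\ell_k,\vr_k)$ with $\ell_k/m_k^{n-1}\to\infty$ and with corresponding minimizers $u_k\geq0$. We omit the index $k$ and pass to subsequences freely. Since $Q/m\to\infty$, we have $m\delta\to0$ and $\alpha=\frac\pi m$. By \eqref{eq:improved} and Proposition \ref{prop:upper},
$$cm\leq\|u\|^2=F(u)\leq m\mu.$$

\emph{Step 1. The solution has $m$ distant peaks.} The functions $g$ of Lemma \ref{lem:sobolev} satisfy $\|g\|\leq C$, $|g|_q\geq c$ and $\irn g^2/|z|^2\leq C\delta^2$. By Lions' lemma there are points $\xi=(\zeta,y_0)$ with $\int_{B_1(\xi)}g^2\geq c$. Hence $1+|\zeta|\geq c/\delta$, and the least distance between the points of $Z_m\xi$ is
$$d:=a|\zeta|\geq\frac{4|\zeta|}m\to\infty.$$
Replacing $\xi$ by $\gamma_r\xi$ if necessary, we have $u(\,\cdot+\xi)\rh w\neq0$, and $-\Delta w+w\leq w^{q-1}$. The $m$ balls $B_{d/2}(\vt^j\xi)$ are disjoint, so
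\begin{equation}\label{eq:ball}
\int_{B_{d/2}(\xi)}(|\nabla u|^2+u^2)\leq\mu.
\end{equation}
Thus $\|w\|^2\leq\mu$, and $w$ is a translate of $\omega$ by \eqref{eq:sub2}. We move $\xi$ by a fixed vector so that $w=\omega$, and redefine $d$ accordingly. Then $d\to\infty$ and \eqref{eq:ball} still hold.

\emph{Step 2. Decay away from the peaks.} Set
$$T(t):=\frac1m\int_{\dist(x,Z_m\xi)>t}(|\nabla u|^2+u^2).$$
For $t\leq\frac d2$ we have $T(t)\leq\mu-\int_{B_t(\xi)}(|\nabla u|^2+u^2)$. So, for each fixed $t$,
\begin{equation}\label{eq:tail}
\limsup_{k\to\infty}T(t)\leq\int_{|x|>t}(|\nabla\omega|^2+\omega^2).
\end{equation}
Let $1\leq t\leq\frac d2-1$ and $\eta:=\min\{1,(\dist(\,\cdot\,,Z_m\xi)-t)^+\}$. Test \eqref{eq:u} with $\eta u$ and use $\eta\geq\eta^p(\eta\circ\vr^i)^p$ in the coupling term. This gives
$$\irn\eta(|\nabla u|^2+u^2)\leq\irn u|\nabla u||\nabla\eta|+F(\eta u)+\irn(\eta-\eta^q)u^q.$$
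The left-hand side is at least $mT(t+1)$. The first term on the right is at most $m(T(t)-T(t+1))$. Since $\|\eta u\|^2\leq CmT(t)$, \eqref{eq:improved} bounds the second by $CmT(t)^p$. The third has the same bound, by Sobolev's inequality on each of the $m$ annuli $\{t<|x-\vt^j\xi|<t+1\}$, whose constant is uniform for $t\geq1$. Therefore
$$2T(t+1)\leq T(t)+CT(t)^p.$$
By \eqref{eq:tail} there is a fixed $t_0\geq1$ with $CT(t_0)^{p-1}\leq\frac12$ for large $k$. As $T$ is nonincreasing, $T(t+1)\leq\frac34T(t)$ for $t_0\leq t\leq\frac d2-1$. It follows that $T(\frac d2-1)\leq C\e^{-cd}$.

\emph{Step 3. The contradiction.} Let $\widetilde u(x):=\min\{1,(\frac d2-|x-\xi|)^+\}\,u(x)$. By Step 2, the integral of $|\nabla u|^2+u^2+u^q$ over the annulus $\{\frac d2-1<|x-\xi|<\frac d2\}$ is at most $C\e^{-cd}$. So \eqref{eq:ball} gives $\|\widetilde u\|^2\leq\mu+C\e^{-cd}$. Since $\widetilde u(\,\cdot+\xi)\rh\omega$, this convergence is strong. Moreover,
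$$\mu^{1-p}\|\widetilde u\|^q\leq\|\widetilde u\|^2+C\e^{-cd}\leq|\widetilde u|_q^q-|\beta|\irn\widetilde u^p(\widetilde u\circ\gamma_1)^p+C\e^{-cd},$$
where the second inequality comes from testing \eqref{eq:u} with $\widetilde u$. We now apply to $\widetilde u$ the one-peak case of Proposition \ref{prop:lower}, in which $\eps=0$, and obtain
$$\Phi(|\gamma_1\xi-\xi|)\leq C\e^{-cd}.$$
But $|\gamma_1\xi-\xi|\leq\delta|\zeta|\leq\frac14m\delta d=o(d)$, so the left-hand side is at least $\e^{-o(d)}$. This is impossible because $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}$(ii)$]
Let $u\in H^{Z_m}$ be a nontrivial solution to \eqref{eq:u} with $\|u\|_V^2\leq m\mu$. By Proposition \ref{prop:upper}, every least energy solution is of this kind. Since $V\geq1$, we have $\|u\|^2\leq F(u)$, and \eqref{eq:sub} gives
$$\mu_*\leq\|u\|^2\leq\|u\|_V^2\leq m\mu.$$
If $\mu_*<m\mu$, it is attained by Corollary \ref{cor:compact}$(b)$. If $\mu_*=m\mu$, it is attained at $u$ by \eqref{eq:sub}. So Proposition \ref{prop:many} yields $m\geq c\,\ell^{1/(n-1)}$, and hence also $(m\ell)^{1/n}\geq c\,\ell^{1/(n-1)}$. For $\ell\geq\ell_0(N,p,\beta)$ we thus have $Q\geq4$ and $\alpha\leq C\ell^{-1/(n-1)}$. By \eqref{eq:improved},
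$$\|u\|_V^2\geq\mu_*\geq c\,\ell^{1/(n-1)}.$$
For $\ell<\ell_0$ the same holds with a smaller constant, because $\mu_*\geq\mu$.
\end{proof}

\end{document}
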